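\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\stackrel{\mathrm p}{\longrightarrow}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\tc}{t_{\mathsf c}}
\newcommand{\ac}{a_{\mathsf c}}
\newcommand{\bc}{b_{\mathsf c}}

\title{A short proof of the phase transition\\ for bootstrap percolation on $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

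\begin{abstract}
In bootstrap percolation, a vertex is activated once $r\ge2$ of its neighbors are active. Janson, {\L}uczak, Turova and Vallier found the critical number of initially active vertices in the random graph $G_{n,p}$, the asymptotic final size below this number, the order of the inactive remainder above it, and the condition for every vertex to be activated.

We give a short, self-contained proof of their theorem. One exponential Markov inequality shows that the final size approximately solves a deterministic equation $t=f(t)$, with an error that is small relative to the final size itself. The phase transition is then read off from this equation.
\end{abstract}

\section{Introduction}\label{Sintro}

Fix an integer $r\ge2$, a graph, and a set of initially active vertices, which we call \emph{seeds}. In \emph{bootstrap percolation}, any vertex with $r$ or more active neighbors is activated and stays active, and the rule is applied for as long as it changes anything. We take the graph to be $G_{n,p}$, in which each pair from $\{1,\dots,n\}$ is an edge with probability $p$, independently. The seeds form a fixed set of $a\ge1$ vertices, and $A^*$ denotes the number of vertices that are active at the end.

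The model goes back to Chalupa, Leath and Reich \cite{CLR}. On $G_{n,p}$ it was considered by Scalia-Tomba \cite{ST}, in the language of epidemics and for $p$ of order $1/n$, and by Vallier \cite{V}. For the whole range $n^{-1}\ll p\ll n^{-1/r}$, Janson, {\L}uczak, Turova and Vallier \cite[Theorem~3.1]{JLTV} proved that $A^*$ jumps from at most $2a$ to $n-o(n)$ as $a$ passes an explicit critical value. Their proof follows the trajectory of an exploration process. It uses martingales and Doob's inequality near the critical scale, and then treats five further time ranges, one of them by a dyadic decomposition.

Kang and Makai \cite{KM} gave another proof of the jump, based on a martingale concentration inequality and a theorem on the giant component. They obtain exponential bounds on the failure probability, also close to the threshold, but not the subcritical limit or the precise order of $n-A^*$. Large deviations were determined by Angel and Kolesnik \cite{AK} below the threshold, and by Torrisi, Garetto and Leonardi \cite{TGL} above it. The latter authors already use binomial tail bounds in place of Doob's inequality.

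Here we prove all parts of \cite[Theorem~3.1]{JLTV} by estimating the time at which the exploration stops, without approximating its trajectory. The probabilistic tools are the inequalities of Markov and Chebyshev for binomial variables. We do not treat the finer results of \cite{JLTV}, such as the Gaussian limits or the number of generations.

\begin{remark}
Several ingredients are borrowed. The exploration is due to Scalia-Tomba \cite{ST} (see also Sellke \cite{Se}), and we use it in the form given in \cite{JLTV}. Bounding the probability of stopping at time $t$ by a binomial probability, and summing over $t$, is the classical way to exclude components of intermediate size when $r=1$; see Karp \cite{Karp} and Alon and Spencer \cite[Chapter~11]{AS}. Balance equations for the final size, on the scale $n$, are standard in epidemic theory \cite{AB}. Our passage from order $1/p$ active vertices to nearly $n$ parallels the last three cases of \cite[Lemma~8.2]{JLTV}, and a union bound for the inactive remainder also appears in \cite{FKR}. The simplification offered here is to establish the balance equation first, on all scales at once (Proposition~\ref{Pfix}), and to derive both phases from it.
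\end{remark}

Section~\ref{Ssetup} describes the exploration and Section~\ref{Smain} states the results. After an outline in Section~\ref{Soverview}, the proofs occupy Sections~\ref{Sfix} and~\ref{Sproof}.

\subsection{Notation}

The parameters $a$ and $p$ depend on $n$, limits refer to $n\to\infty$, and w.h.p.\ means with probability $1-o(1)$. We write $\pto$ for convergence in probability, and $\op(1)$ for a variable that tends to $0$ in this sense. For $Y_n\ge0$, possibly random, $X_n=\Op(Y_n)$ means that $\limsup_n\PP(|X_n|>KY_n)\to0$ as $K\to\infty$. The letters $s$ and $t$ denote integers.

\section{A reformulation by independent trials}\label{Ssetup}

Let $I_i(s)$, for $1\le i\le n$ and $s\ge1$, be independent indicators with mean $p$. For $t\ge0$, let $\cA(t)$ consist of the seeds and of all $i$ with $I_i(1)+\dots+I_i(t)\ge r$, and put $A(t):=|\cA(t)|$. Then
\begin{equation}\label{bin}
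A(t)-a\in\Bin\bigl(n-a,\pi(t)\bigr),\qquad\text{where }\pi(t):=\PP\bigl(\Bin(t,p)\ge r\bigr).
\end{equation}
Define
\begin{equation}\label{T}
T:=\min\{t\ge0: A(t)\le t\}.
\end{equation}
Since $A(t)$ is nondecreasing with values in $[a,n]$, we have $a\le T\le n$ and $T\ge A(T)\ge A(T-1)\ge T$. Thus
\begin{equation}\label{AT}
A(T)=T.
\end{equation}

\begin{lemma}[\cite{ST,JLTV}]\label{Lexplore}
The graph $G_{n,p}$ can be constructed so that $A^*=T$.
\end{lemma}

\begin{proof}
For $s=1,\dots,T$, let $u_s$ be the smallest vertex of $\cA(s-1)\setminus\{u_1,\dots,u_{s-1}\}$; there is one because $A(s-1)\ge s$. Join $u_s$ to those $i\notin\{u_1,\dots,u_s\}$ for which $I_i(s)=1$. After step $T$, decide the remaining pairs by new independent trials. The indicators from steps before $s$ determine both whether step $s$ takes place and the vertex $u_s$. Hence each pair is decided once, by a trial independent of the past, and the graph is $G_{n,p}$.

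The set $U:=\{u_1,\dots,u_T\}$ lies in $\cA(T)$, so it equals $\cA(T)$ by \eqref{AT}. Each $u_s$ is a seed or has at least $r$ neighbors among $u_1,\dots,u_{s-1}$, so all of $U$ is activated. Moreover, $U$ contains the seeds, and each $i\notin U$ has $I_i(1)+\dots+I_i(T)<r$ neighbors in $U$. So nothing else is activated.
\end{proof}

We identify $A^*$ with $T$ from now on, and write
\begin{equation}\label{f}
f(t):=\E A(t)=a\bigl(1-\pi(t)\bigr)+n\pi(t).
\end{equation}

\section{Main results}\label{Smain}

As in \cite{JLTV}, let
\begin{equation}\label{crit}
\tc:=\Bigl(\frac{(r-1)!}{np^r}\Bigr)^{1/(r-1)},\qquad
\ac:=\Bigl(1-\frac1r\Bigr)\tc,\qquad
\bc:=n\frac{(np)^{r-1}}{(r-1)!}e^{-np}.
\end{equation}
If $n^{-1}\ll p\ll n^{-1/r}$, then $\tc\to\infty$, $p\tc\to0$ and $\bc=o(n)$.

\begin{theorem}[Janson, {\L}uczak, Turova and Vallier \cite{JLTV}]\label{Tmain}
Let $r\ge2$ be fixed and let $n^{-1}\ll p\ll n^{-1/r}$.
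\begin{enumerate}
\item[\textup{(i)}] Assume $a/\ac\to\alpha<1$, and let $\varphi(\alpha)$ be the unique solution $x\in[0,1]$ of
\begin{equation}\label{phi}
rx-x^r=(r-1)\alpha.
\end{equation}
Then $A^*/\tc\pto\varphi(\alpha)$ and $A^*/a\pto\varphi_1(\alpha)$, where $\varphi_1(\alpha):=\frac r{r-1}\varphi(\alpha)/\alpha$ for $\alpha>0$ and $\varphi_1(0):=1$.
\item[\textup{(ii)}] Assume $a/\ac\ge1+\delta$ for a constant $\delta>0$. Then $A^*=n-\Op(\bc)$. In particular, $A^*/n\pto1$.
\item[\textup{(iii)}] Assume $a/\ac\ge1+\delta$ and $a\le n/2$. Then the following are equivalent: $A^*=n$ w.h.p.; $\bc\to0$; and $np-\log n-(r-1)\log\log n\to\infty$.
\end{enumerate}
\end{theorem}

The theorem will be deduced from the next proposition. It says that $A^*$ is an approximate fixed point of $f$, whether we count the active or the inactive vertices. It makes no distinction between the two phases.

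\begin{proposition}\label{Pfix}
Let $p\ll n^{-1/r}$ and $1\le a\le n$. Then
\begin{gather}
f(A^*)/A^*\pto1,\label{fix1}\\
n-A^*=\Op\bigl(n-f(A^*)\bigr).\label{fix2}
\end{gather}
\end{proposition}

\section{Overview of the proof}\label{Soverview}

By \eqref{AT}, the process can stop at time $t$ only if $A(t)$ takes the value $t$. If $f(t)$ differs from $t$ by at least $\eps t$, this has probability at most $e^{-\eps^2t/4}$. The bound is summable in $t$ and does not involve $n$, so it deals with all scales together, however slowly $\tc$ grows. This gives \eqref{fix1}, and the same inequality applied to $n-A(t)$ gives \eqref{fix2}.

It remains to solve $f(t)\approx t$. For $tp$ small and $x=t/\tc$, the equation reads $a/t+x^{r-1}/r\approx1$. In case (i) this identifies $A^*$. In case (ii) the inequality between the arithmetic and geometric means shows that there is no solution. Then $A^*p$ is not small, so $f(A^*)$ and hence $A^*$ are of order $n$, and \eqref{fix2} finishes the argument.

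\section{Proof of Proposition \ref{Pfix}}\label{Sfix}

If $X$ is binomial with mean $\mu$, then for $k\ge0$ and $z>0$,
\begin{equation}\label{markov}
\PP(X=k)\le z^{-k}\,\E z^X\le z^{-k}e^{(z-1)\mu}.
\end{equation}

\begin{proof}[Proof of \eqref{fix1}]
Fix $\eps\in(0,1)$. Call $t\in[a,n]$ \emph{bad} if $|f(t)-t|\ge\eps t$. For bad $t$, apply \eqref{markov} with $X=A(t)-a$, $k=t-a$ and $z=1+u$, where $u=\pm\eps/2$ has the sign of $t-f(t)$. We have $\mu-k=f(t)-t$ and $\log(1+u)\ge u-u^2$, so
\[
\PP(T=t)\le\PP\bigl(A(t)=t\bigr)\le\exp\bigl(u(f(t)-t)+u^2k\bigr)\le e^{-\eps^2t/4}.
\]
For bad $t$, Chebyshev's inequality and $\Var A(t)\le n\pi(t)\le n(tp)^r$ also give
\[
\PP(T=t)\le np^r\,t^r/(\eps t)^2,
\]
and the right side tends to $0$ for each fixed $t$. By dominated convergence, $\sum_{t\text{ bad}}\PP(T=t)\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{fix2}]
Fix $K>e$. Apply \eqref{markov} with $X=n-A(t)$, $\mu=n-f(t)$, $k=n-t$ and $z=K$. Whenever $k>K\mu$, we have $k\ge1$ and
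\[
\PP(T=t)\le\PP(X=k)\le K^{-k}e^{K\mu}\le(e/K)^k.
\]
Summing over $k$ gives $\PP\bigl(n-T>K(n-f(T))\bigr)\le e/(K-e)$.
\end{proof}

\section{Estimates of $f(t)$ and proof of Theorem \ref{Tmain}}\label{Sproof}

\begin{lemma}\label{Lf}
Let $n^{-1}\ll p\ll n^{-1/r}$. Uniformly for $1\le t\le n$, with $x:=t/\tc$,
\begin{equation}\label{small}
(1-tp)\,g(t)\le\frac{f(t)}t\le g(t),\qquad\text{where }\ g(t)=\frac at+\frac{x^{r-1}}r\bigl(1+O(1/t)\bigr),
\end{equation}
and
\begin{equation}\label{large}
n-f(t)\le\bigl(1+o(1)\bigr)\,\bc\,e^{p(n-t)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(1-p)^t\ge1-tp$, we have
\begin{equation}\label{pi}
(1-tp)\binom trp^r\le\pi(t)\le\binom trp^r,\qquad 1-tp\le1-\pi(t)\le1.
\end{equation}
Substituting in \eqref{f} gives the inequalities in \eqref{small} with $g(t):=\bigl(a+n\binom trp^r\bigr)/t$, and this has the stated form because $np^r=(r-1)!/\tc^{r-1}$. Next,
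\[
n-f(t)\le n\bigl(1-\pi(t)\bigr)\le n(1-p)^{-r}e^{-tp}\sum_{j<r}\frac{(np)^j}{j!},
\]
which yields \eqref{large} because $p\to0$ and $np\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}\textup{(i)}]
Let $s:=\lfloor\tc\rfloor$. By \eqref{small}, $f(s)/s\to(1-1/r)\alpha+1/r<1$. Since $\Var A(s)\le f(s)$ and $s\to\infty$, Chebyshev's inequality gives $A(s)\le s$ w.h.p. Hence $\xi:=T/\tc\le1$ w.h.p.

When $\xi\le1$, we have $Tp\le p\tc\to0$ and $\xi^{r-1}/T\le1/\tc\to0$. So \eqref{fix1} and \eqref{small} give
\begin{equation}\label{balance}
\frac aT+\frac{\xi^{r-1}}r\pto1.
\end{equation}
Multiplying by $r\xi$, and using $ra/\tc\to(r-1)\alpha$, we get $r\xi-\xi^r\pto(r-1)\alpha$. The map $x\mapsto rx-x^r$ is a homeomorphism of $[0,1]$ onto $[0,r-1]$, so $\xi\pto\varphi(\alpha)$. Now \eqref{balance} gives $a/T\pto1-\varphi(\alpha)^{r-1}/r$. This limit equals $1/\varphi_1(\alpha)$, by \eqref{phi} if $\alpha>0$, and because $\varphi(0)=0$ if $\alpha=0$.
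\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}\textup{(ii)}]
For every $t\ge1$ and $x=t/\tc$, the weighted inequality of arithmetic and geometric means gives
\[
\frac at+\frac{x^{r-1}}r\ge\frac{r-1}r\cdot\frac{1+\delta}x+\frac1r\cdot x^{r-1}\ge(1+\delta)^{1-1/r}.
\]
Fix $\eta>0$ so small that $\gamma:=(1-\eta)(1+\delta)^{1-1/r}>1$. Since $a\to\infty$, \eqref{small} shows that $f(t)/t\ge\gamma-o(1)$ uniformly for $a\le t\le\eta/p$. As $T\ge a$, it follows from \eqref{fix1} that $T>\eta/p$ w.h.p.

By \eqref{pi}, $\pi(\lceil\eta/p\rceil)\ge(1-\eta)\eta^r/r!-o(1)$. Since $\pi$ is nondecreasing, there is thus a constant $c>0$ such that $f(T)\ge n\pi(T)\ge2cn$ w.h.p. By \eqref{fix1} again, $T\ge cn$ w.h.p.

Finally, \eqref{fix2} and \eqref{large} give
\begin{equation}\label{end}
n-T=\Op\bigl(\bc\,e^{p(n-T)}\bigr).
\end{equation}
Using $T\ge cn$ on the right side, we find
\[
p(n-T)=\Op\bigl(p\bc\,e^{(1-c)np}\bigr)=\Op\bigl((np)^re^{-cnp}\bigr)=\op(1).
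\]
So the exponential factor in \eqref{end} is $1+\op(1)$, and $n-T=\Op(\bc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}\textup{(iii)}]
If $\bc\to0$, then the integer $n-T$ is $\op(1)$ by (ii), so it vanishes w.h.p. Otherwise, pass to a subsequence on which $\bc\ge\beta>0$. Since $\bc\le n^re^{-np}$, we then have $np=O(\log n)$. Hence $(1-p)^n\sim e^{-np}$, and
\[
n\bigl(1-\pi(n)\bigr)\ge n\binom n{r-1}p^{r-1}(1-p)^n\sim\bc.
\]
By \eqref{AT}, \eqref{bin} and $a\le n/2$,
\[
\PP(T=n)\le\pi(n)^{n-a}\le e^{-n(1-\pi(n))/2}\le e^{-\beta/2}+o(1),
\]
so $\PP(T=n)$ does not tend to $1$.

For the last equivalence, let $h(y):=y-(r-1)\log y$. Then $\bc\to0$ means that $h(np)-\log n\to\infty$. It now suffices to note that $h$ is increasing on $[r-1,\infty)$, and that for each constant $C$,
\[
h\bigl(\log n+(r-1)\log\log n+C\bigr)=\log n+C+o(1).\qedhere
\]
\end{proof}

\end{document}
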